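# A completeness theorem for notions of inductiveness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hetzl and Wong compared several induction rules by asking when every formula that is inductive over PA⁻ for one rule is inductive for another. We solve this comparison problem for all rules given by Horn clauses with polynomial terms, quantifier-free side conditions and strong-induction hypotheses. An implication holds exactly when it is derivable with a free predicate symbol, and one fixed formula yields all counterexamples. We deduce an algebraic criterion, a decision procedure for a large class of rules, and Σ₁-completeness in general. We also answer the open questions of Hetzl and Wong: polynomially inductive formulas need not be <-inductive, and there is a cut that cannot be lengthened.

## 1. Introduction

Let L = {0,1,+,×,<}. The models of PA⁻ are the non-negative parts K⁺ of discretely ordered commutative rings K. Such a ring is a domain of characteristic 0 with units ±1. Throughout, *definable* means definable without parameters.

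Let X be a new unary predicate, and write X₍<₎(q) for ∀z<q X(z). A **clause** is a sentence

$$\forall\bar y\,\bigl(\gamma\wedge H_1\wedge\dots\wedge H_k\to X(p)\bigr),$$

where the *guard* γ is a quantifier-free L-formula, p is a term, and each *hypothesis* Hᵢ is X(qᵢ) or X₍<₎(qᵢ) for a term qᵢ. A **rule** is a finite conjunction of clauses. It lists the premises of an induction principle. A rule R is

- *finitary* if it has no hypothesis X₍<₎(q);
- *unary* if in each clause ȳ consists of at most one variable;
- *sound* if (ℕ,A) ⊨ R implies A = ℕ.

For an L-formula φ(x) with no other free variable, R[φ] is the result of substituting φ for X. We call φ **R-inductive** if PA⁻ ⊢ R[φ]. We write **R ⇒ S** if every R-inductive formula is S-inductive.

### Previous results

The central section of Hetzl and Wong [HW, §7] treats the following rules, for n ≥ 1 and b ≥ 2.

| Rule | Clauses |
|---|---|
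| Stepₙ | X(0), …, X(n−1); X(y) → X(y+n) |
| Indₙ | X(0), …, X(n−1); X(y) ∧ … ∧ X(y+n−1) → X(y+n) |
| Pol_b | X(0); X(y) → X(by+k) for each k<b |
| Ord | X₍<₎(y) → X(y) |

They prove [HW, Propositions 7.1–7.3]:

- Stepₘ ⇒ Stepₙ iff m divides n, and Indₘ ⇒ Indₙ iff m ≤ n.
- Stepₙ ⇒ Indₙ ⇒ Ord. Neither arrow reverses, except that Step₁ = Ind₁.
- Stepₙ ⇏ Pol₂ and Pol₂ ⇏ Indₙ.

They state without proof that Pol_b ⇒ Pol_c iff c is a power of b. They leave open whether Pol₂ ⇒ Ord, and show that this fails iff some model of PA⁻ has a definable element that is neither even nor odd [HW, Proposition 7.4]. They also ask two questions about lengthening cuts [HW, Questions 5.4 and 6.2]. To my knowledge, these are the best known results on ⇒, and the three questions have remained open.

### New results

**Theorem 1 (completeness).** There is an L-formula U(x) with the following property. For every rule R, the formula

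$$U_R(x):=\bigl(R[U]\to U(x)\bigr)$$

is R-inductive, and for every rule S the following are equivalent:

1. R ⇒ S.
2. U_R is S-inductive.
3. PA⁻ + R ⊢ S in the language L ∪ {X}.

Condition 1 concerns definable sets, whereas condition 3 concerns arbitrary sets. Their equivalence fails if guards may contain bounded quantifiers (Proposition 9). It rests on the following theorem.

Call a formula *basic* if it is a Boolean combination of atomic formulas of L ∪ {X} and formulas X₍<₎(q). The *tame* formulas are obtained from the formulas ∀ȳ θ, with θ basic and ȳ possibly empty, by Boolean connectives and bounded quantification. Every rule is tame.

**Theorem 2 (extension).** There is an L-formula U(x) with the following property. For every countable M ⊨ PA⁻ and every A ⊆ M, there is an end extension M′ ⊨ PA⁻ of M in which every element is definable and

$$(M,A)\models\Theta(\bar a)\iff M'\models\Theta[U](\bar a)$$

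for all tame Θ and all ā in M. In particular, the set defined by U in M′ meets M in A.

For unary S, the comparison reduces to a computation in one structure. Let P = ℤ[x]⁺, with x positive infinite. For finitary R and H ⊆ P, let cl_R(H) be the least A ⊇ H with (P,A) ⊨ R. For a unary clause C, let H_C ⊆ P consist of q(x) for each hypothesis X(q), and of all f < q(x) for each hypothesis X₍<₎(q).

**Theorem 3 (criterion).** Let R be sound and finitary, and let S be unary. Then R ⇒ S iff p(x) ∈ cl_R(H_C) for every clause C of S whose guard holds at x, where X(p) is the conclusion of C.

In particular, **Pol₂ ⇏ Ord** (Corollary 7).

Call a unary rule *linear* if the terms in its hypotheses and conclusions have the form ay+b with a,b ∈ ℕ. We call a the *slope*.

**Theorem 4 (algorithms).**

(a) It is decidable whether R ⇒ S, given linear rules R and S such that R is sound and finitary and, in each clause of R, no hypothesis has greater slope than the conclusion.

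(b) The relation ⇒ is Σ₁-complete. It remains so on sound, finitary, linear rules without guards.

A formula is *inductive* if it is Step₁-inductive. A *cut* is an inductive formula that is PA⁻-provably closed downwards. An *am-cut* is a cut that is provably closed under doubling and squaring.

Let φ be a cut with PA⁻ ⊬ ∀xφ. Questions 5.4 and 6.2 of [HW] ask whether there is always a cut ψ such that PA⁻ proves ∀x(φ→ψ) and ∀xφ ↔ ∀xψ, and such that, respectively, ψ is not an am-cut or ψ is not provably equivalent to φ. Part (a) below answers both negatively. Part (b) answers the informal question in [HW, §6] whether every theorem of PA has a weakest inductive formula proving it.

**Theorem 5.**

(a) There is an am-cut φ with PA⁻ ⊬ ∀xφ such that every cut ψ with PA⁻ ⊢ ∀xψ → ∀xφ satisfies PA⁻ ⊢ ∀x(ψ→φ).

(b) Let PA⁻ ⊬ τ. Among the inductive formulas φ with PA⁻ ⊢ ∀xφ → τ, none provably contains all the others.

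### Related work and borrowed ideas

Theorem 2 is an induction-free relative of Kripke's flexible formulas [K], of Woodin's end-extension theorem (see [BE]), and of Hamkins's theorem that countable models of PA have pointwise definable end extensions [H]. Those end-extension results assume induction in the ground model and use self-reference. Our proof is algebraic.

Defining ℕ in polynomial rings goes back to R. M. Robinson [R]; see [AKNS] for finitely generated rings. Enayat, Łełyk and Visser [EŁV] study definability in ℤ[x]⁺ and in Shepherdson's model. In particular, they define polynomial substitution in ℤ[x], and Lemma 8 is in the same spirit. The device of passing from a formula ν to σ → ν for a sentence σ is taken from [HW, Lemma 5.2].

## 2. A ring that codes a sequence

Let K be a discretely ordered ring and (aₙ)ₙ∈ℕ any sequence in K. Put B = K[t,u]. Order the monomials tⁱuʲ first by j and then by i. Call a polynomial positive if its largest monomial has positive coefficient. This makes B a discretely ordered ring.

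Let V ⊆ K[t] be the K-module spanned by

$$1,\quad t,\quad t^3,\quad t^{2n+4}(t+a_n)\quad(n\in\mathbb N).$$

The generators have distinct degrees 0, 1, 3, 5, 7, …. Hence

$$\text{no element of }V\text{ has positive even degree.}\tag{1}$$

Subtracting the appropriate generator and applying (1), we get, for c ∈ K,

$$(t+c)^3\in V\iff c=0,\qquad t^{2n+4}(t+c)\in V\iff c=a_n.\tag{2}$$

Define

$$E=K+uV+u^2B.$$

This is a subring of B, since (k+uf)(k′+uf′) ≡ kk′+u(kf′+k′f) modulo u²B. Every element of E∖K has positive degree in u. Thus E⁺ is a model of PA⁻ that end extends K⁺.

Let F be the ordered fraction field of E. It contains B, because u²B ⊆ E. Representing elements of F as (a−b)/(c+1) gives a parameter-free interpretation of (F,E) in E⁺, under which the inclusion E⁺ → F is definable. The interpretation does not depend on K or (aₙ).

**Lemma 6.** The following are definable in (F,E), by formulas that do not depend on K or (aₙ):

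- the elements t and u, and the sets K, B and ℕ;
- the map n ↦ aₙ;
- the map sending (f,i,j) ∈ B×ℕ² to the coefficient [tⁱuʲ]f.

**Proof.** *Step 1: K.* With all variables ranging over E,

$$x\in K\iff\exists w\,\bigl(x^2<w\wedge\forall y\,(y^2<w\to y^4<w)\bigr).$$

For the forward direction take w = u, noting that y²<u iff y ∈ K. Conversely, the right side implies $x^{2^k}<w$ for all k ≥ 1. This is impossible if x has positive degree in u.

*Step 2: two cosets.* Let (G,w) be either (K,u) or (K+Ku, ut). We claim that

$$w+G=\{z\in E: z>0,\ z\notin G,\ G+Kz\text{ is convex in }E\}.\tag{3}$$

The three smallest monomials occurring in elements of E are 1, u and ut. So G consists of the elements of E whose monomials all lie below w, and G+Kw is convex in E. This gives the inclusion ⊆.

Now let z belong to the right side. Its largest monomial is at least w, so 0<w<2z. By convexity, w = g+kz for some g ∈ G and k ∈ K. Comparing coefficients of the monomial w shows that k is a unit. Since w−g and z are positive, k = 1. This proves (3).

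*Step 3: u.* By Step 1 and (3), the set u+K is definable. We claim that u is its only member z satisfying

$$\forall x\in E\ \exists k\in K\quad (x-k)^3\in zE.$$

For z = u, let k be the constant term of x. Then (x−k)³ ∈ u³B ⊆ uE. For z = u+c with c ≠ 0, take x = ut. If (ut−k)³ ∈ (u+c)B, then substituting −c for u gives (−ct−k)³ = 0 in K[t], which is false.

*Step 4: t.* Now K+Ku is definable, so by (3) the set of elements z = ut+du+c with c,d ∈ K is definable. We claim that z³ ∈ u²E iff z = ut. The condition forces c = 0, as one sees by setting u = 0. It then says that u(t+d)³ ∈ E, which by (2) is equivalent to d = 0. Thus ut is definable, and so is t = ut/u.

*Step 5: B and K[t].* We claim that

$$u^2B=\{z\in E: zt\in E\text{ and }zt^2\in E\}.$$

The inclusion ⊆ is clear. Let z = k+uf+u²b belong to the right side, with k ∈ K, f ∈ V and b ∈ B. Then k = 0 and f, tf, t²f ∈ V. If f ≠ 0, one of these has positive even degree, contradicting (1). So z ∈ u²B.

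Hence B is definable, and so is K[t] = {z ∈ B : z²<u}.

*Step 6: ℕ and powers.* Let w be t or u. A positive z ∈ B is a power wⁿ iff each divisor of z in B is ±1 or a multiple of w. Indeed, the divisors of wⁿ are the ±wʲ with j ≤ n. Conversely, write z = wⁿz′ with w ∤ z′; the condition gives z′ = 1.

We have wⁿ ≡ 1+n(w−1) modulo (w−1)². So for k ∈ K,

$$(w-1)^2\text{ divides }w^n-1-k(w-1)\text{ in }B\iff k=n.$$

Therefore ℕ and the maps n ↦ tⁿ and n ↦ uⁿ are definable.

*Step 7: the sequence.* By (2), aₙ is the unique c ∈ K with $ut^{2n+4}(t+c)\in E$.

*Step 8: coefficients.* Let (C,w) be (K,t) or (K[t],u). For g ∈ C[w], with the convention deg 0 = −∞,

$$\deg_w g<n\iff\forall e\in C\ (eg<w^n).$$

The forward direction is clear. For the converse, take e = ±2. The coefficient of wⁿ in f ∈ C[w] is the unique c ∈ C such that f = g+cwⁿ+hwⁿ⁺¹ for some g,h ∈ C[w] with deg_w g<n. Applying this first for u and then for t defines [tⁱuʲ]f. ∎

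## 3. Extension and completeness

**Proof of Theorem 2.** Fix an injective polynomial map ⟨·,·,·⟩: ℕ³ → ℕ. Let Name(k,f) say

$$k\in\mathbb N\ \wedge\ f\in B\ \wedge\ \forall i,j\in\mathbb N\ \bigl([t^iu^j]f=a_{2\langle k,i,j\rangle}\bigr).$$

Let U(x) be the L-formula that expresses

$$\exists k\,\bigl(\mathrm{Name}(k,x)\wedge a_{2k+1}=1\bigr)$$

by means of Lemma 6 and the interpretation of (F,E) in E⁺. This is one fixed formula.

*The construction.* Let M = K⁺ be countable and A ⊆ M. By compactness, take an elementary extension (M\*,A\*) of (M,A) containing an element t above K and an element u above K[t]. A nonzero polynomial over a discretely ordered ring has the sign of its leading coefficient at any argument exceeding the sum of the absolute values of its coefficients. So the ring generated by K, t and u is the ordered polynomial ring B of Section 2.

Enumerate B as b₀, b₁, …. Put

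$$a_{2\langle k,i,j\rangle}=[t^iu^j]b_k,\qquad a_{2k+1}=\begin{cases}1&\text{if }b_k\in A^*,\\0&\text{otherwise,}\end{cases}$$

and let all remaining aₙ be 0. Form E ⊆ B from this sequence. There is no circularity, since B and A\* were fixed first.

Put M′ = E⁺ and A′ = A\* ∩ M′. Then M′ end extends M, and Name(k,f) holds exactly when f = b_k. Hence every element of M′ is definable, and U defines A′ in M′. We have a chain of substructures

$$(M,A)\subseteq(M',A')\subseteq(M^*,A^*).$$

*Basic formulas are absolute along this chain.* It suffices to consider X₍<₎(a) for a ∈ M′.

If a ∈ M, its truth value is the same in M and M′ by end extension, and in M and M\* by elementarity.

If a ∉ M, then a lies above M. When A = M, we have A\* = M\*, so X₍<₎(a) holds in both M′ and M\*. When A ≠ M, any element of M∖A shows that it fails in both.

*Tame formulas are absolute between M and M′.* Let θ be basic and ā in M. If ∀ȳ θ(ȳ,ā) holds in (M,A), it holds in (M\*,A\*) by elementarity, and hence in (M′,A′). If it holds in (M′,A′), it holds in (M,A) by absoluteness of θ. Absoluteness is preserved by Boolean connectives. It is preserved by bounded quantifiers because M′ end extends M. ∎

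**Proof of Theorem 1.** Take U from Theorem 2. In a model of PA⁻ + R[U], the formula U_R defines the same set as U. In any other model of PA⁻, it defines the whole model, which satisfies every rule. So U_R is R-inductive, and 1 implies 2.

Substituting formulas for X in a derivation shows that 3 implies 1.

Suppose 3 fails. Take a countable (M,A) ⊨ PA⁻ + R + ¬S. The sentence R ∧ ¬S is tame, so Theorem 2 gives M′ ⊨ PA⁻ + R[U] + ¬S[U]. In M′, the formulas U_R and U are equivalent. Hence M′ ⊨ ¬S[U_R], and 2 fails. ∎

The same proof works whenever R is a tame sentence with PA⁻ ⊢ R[x=x] and S is the universal closure of a tame formula.

## 4. Computing the implications

**Proof of Theorem 3.** Suppose the condition fails for a clause C. Then (P, cl_R(H_C)) satisfies R and violates C at x. By Theorem 1, R ⇏ S.

Suppose the condition holds, and let (M,A) ⊨ PA⁻ + R. A finitary rule is a universal sentence, so R holds in all substructures. In particular ℕ ⊆ A, by soundness.

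Let a ∈ M satisfy the guard and hypotheses of a clause C of S with conclusion X(p). If a is standard, then p(a) ∈ ℕ ⊆ A. Otherwise, f ↦ f(a) embeds P into M, so the guard holds at x. The preimage of A satisfies R and contains H_C. It therefore contains p(x), that is, p(a) ∈ A. Thus PA⁻ + R ⊢ S, and R ⇒ S. ∎

Let I ⊆ ℕ be finite, and let T be a finite set of nonconstant polynomials in ℕ[y]. Let Wal(I,T) be the rule with clauses X(i) for i ∈ I and X(y) → X(p(y)) for p ∈ T. Rules of this shape were considered by Walther; see [HW, §4.3]. Let T\* be the monoid generated by T under composition.

**Corollary 7.** Suppose Wal(I,T) is sound.

(a) Wal(I,T) ⇒ Wal(I′,T′) iff T′ ⊆ T\*.

(b) Wal(I,T) ⇒ Ord iff T contains y+k for some k ≥ 1.

(c) Pol_b ⇒ Pol_c iff c is a power of b. Moreover, Pol_b is incomparable with each of Stepₙ, Indₙ and Ord.

**Proof.** The closure of H under Wal(I,T) is ℕ ∪ {p(h) : p ∈ T\*, h ∈ H}. Taking H = {x} gives (a).

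For Ord we have H_C = ℕ ∪ {x−k : k ≥ 1}. Its closure contains x iff T\* contains y+k for some k ≥ 1. A composition of nonconstant polynomials over ℕ is a translation only if all its factors are translations. This gives (b).

For Pol_b, the monoid T\* consists of the polynomials bʲy+k with k<bʲ. So (a) gives the first assertion of (c), and also Step₁ ⇏ Pol_b. By (b), Pol_b ⇏ Ord. Incomparability now follows from Step₁ ⇒ Stepₙ ⇒ Indₙ ⇒ Ord. ∎

Theorem 2 also answers the model-theoretic form of the question directly. Apply it to P. In the resulting end extension, x is definable and is still neither even nor odd.

**Proof of Theorem 4(a).** We decide the condition in Theorem 3. A guard in one variable has the same truth value at all nonstandard elements of P, and this value is computable from leading coefficients. Clauses of S with constant conclusion pass the test, since ℕ ⊆ cl_R(∅).

Fix a clause C of S with nonconstant conclusion X(p). Let ℓ ≥ 1 bound the slopes in S, and put

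$$W=\{cx+d:1\le c\le\ell,\ d\in\mathbb Z\}.$$

Call Y ⊆ W *closed* if ℕ ∪ Y satisfies every instance in P of a clause of R whose conclusion lies in W. By the slope assumption, all hypotheses of such an instance lie in ℕ ∪ W. So if Y is closed, then Y ∪ (P∖W) satisfies R. Also, cl_R(H_C) ∩ W is closed. Hence

$$p(x)\in\mathrm{cl}_R(H_C)\iff\text{every closed }Y\supseteq H_C\cap W\text{ contains }p(x).\tag{4}$$

Each element of W is uniquely of the form c(x+n)+r with n ∈ ℤ and 0 ≤ r<c ≤ ℓ. So Y is coded by the finitely many sets

$$Y_{c,r}=\{n\in\mathbb Z:c(x+n)+r\in Y\}.$$

For a clause with conclusion X(ay+b), a ≥ 1, the relevant instances are y = e(x+n)+r with ae ≤ ℓ, 0 ≤ r<e and n ∈ ℤ. A term a′y+b′ with a′ ≥ 1 then has value a′e(x+n+k)+r′, where k and r′ are the quotient and remainder of a′r+b′ on division by a′e. These do not depend on n. Hypotheses of slope 0 are automatically true. So closedness is a computable finite conjunction of conditions

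$$\forall n\,\Bigl(\bigwedge_i n+k_i\in Y_{c_i,r_i}\to n+k\in Y_{c,r}\Bigr).$$

The set H_C ∩ W is coded by computable finite unions of intervals. Thus the right side of (4) translates effectively into a monadic second-order sentence about (ℤ,0,<). The monadic second-order theory of (ℕ,<) is decidable [Bü], and that of (ℤ,0,<) reduces to it by splitting each set into its negative and non-negative parts. ∎

**Proof of Theorem 4(b).** By Theorem 1, the relation ⇒ is Σ₁. For hardness, we use the Σ₁-completeness of halting for deterministic two-counter machines started with empty counters [M]. We may assume that a machine empties its counters before entering its halting state h. Number its states by distinct even numbers below an even number m, and let s₀ be the initial state.

Associate the primes 2 and 3 with the counters. Let R consist of Ind₂ and the following clauses for each instruction, where s is its state and r is the prime of its counter.

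- For "increment and go to s′", take X(my+s) → X(mry+s′).
- For "if positive, decrement and go to s′; otherwise go to s″", take X(mry+s) → X(my+s′) and, for 0<k<r, take X(m(ry+k)+s) → X(m(ry+k)+s″).

Let S consist of Ind₂ and the clause X(m(6y+1)+s₀) → X(m(6y+1)+h). Both rules are sound, finitary and linear, and have no guards.

Code the configuration (s,i,j) by m·2ⁱ3ʲ(6x+1)+s ∈ P. The state is determined by the constant term modulo m. The polynomial 2ⁱ3ʲ(6x+1) has the form ry with y ∈ P iff the counter of r is positive. It has the form ry+k with 0<k<r iff that counter is zero. So, on codes, the instruction clauses perform exactly the machine's steps.

All codes have even constant term, so Ind₂ produces no further nonstandard elements. The R-closure of the initial code therefore consists of ℕ and the codes of the configurations in the run. By Theorem 3, R ⇒ S iff the machine halts. ∎

## 5. A cut that cannot be lengthened

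Let

$$D=\bigcup_{d\ge1}\mathbb Z[t^{1/d}],$$

ordered by the sign of the leading coefficient. This is a discretely ordered ring. In this section, a *monomial* is an element tʳ with r a positive rational. For each integer m ≥ 1, the substitution tʳ ↦ tᵐʳ gives an automorphism αₘ of D⁺.

**Lemma 8.** There are bounded L-formulas Mon, ν and Sub such that, in D⁺:

- Mon defines the monomials, and ν defines ℕ;
- Sub(f,s;g,s′) holds iff s and s′ are monomials and f = Q(s), g = Q(s′) for some Q ∈ ℤ[Y].

**Proof.** Let Mon(s) say that s>1 and every positive divisor of s is a square. The positive divisors of a monomial are monomials or 1, so monomials satisfy Mon.

Conversely, suppose Mon(s). Taking square roots repeatedly shows that s is a 2ᵏ-th power for every k. Write $s=Q(t^{1/d})$. For each k there is e ≥ 1 such that Q(Yᵉ) is a 2ᵏ-th power in ℤ[Y]. A nonzero complex root of Q yields roots of Q(Yᵉ) of the same multiplicity. That multiplicity would be divisible by every 2ᵏ, so Q has no nonzero root. Hence s = ctʳ, where the positive integer c is a 2ᵏ-th power for all k. Thus c = 1, and s is a monomial.

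Let ν(x) be ∀s≤x ¬Mon(s). It defines ℕ.

Let Sub(f,s;g,s′) say that s and s′ are monomials and

$$\forall n\in\mathbb N\ \exists k\in\mathbb Z\ \bigl(s-n\mid f-k\ \wedge\ s'-n\mid g-k\bigr).\tag{5}$$

This can be written as a bounded L-formula. Use ν for ℕ, distinguish signs, bound n and |k| by s, and bound the absolute values of the quotients by f+s and g+s.

If f = Q(s) and g = Q(s′), then (5) holds with k = Q(n). For the converse, note that D is a free ℤ[s]-module with basis {sʳ : r ∈ ℚ, 0 ≤ r<1}. Write f = Σᵣ sʳQᵣ(s). Then s−n divides f−k iff Q₀(n) = k and Qᵣ(n) = 0 for all r ≠ 0. So (5) gives f = Q₀(s). In the same way, g = Q′(s′) for some Q′ ∈ ℤ[Y]. Finally, Q₀(n) = Q′(n) for all n ∈ ℕ, so Q₀ = Q′. ∎

**Proof of Theorem 5(a).** Put

$$\alpha(f,g;p,p'):=\exists s,s'\,\bigl(\mathrm{Sub}(p',p;s',s)\wedge\mathrm{Sub}(f,s;g,s')\bigr).$$

For (p,p′) = (t,tᵐ), the first conjunct says that s is a monomial and s′ = sᵐ. Every f ∈ D lies in ℤ[s] for some monomial s. So α(·,·;t,tᵐ) is the graph of αₘ.

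Let σ be the L-sentence asserting both of the following.

1. The set defined by ν is a proper initial segment that contains 0 and is closed under successor, addition and multiplication.
2. For all a and b with ¬ν(a), there are p and p′ such that α(·,·;p,p′) is the graph of an automorphism of the universe sending a above b.

Since L is finite, this is a single first-order sentence. It holds in D⁺, because αₘ multiplies degrees by m.

Let φ(x) be σ → ν(x). By assertion 1, φ is an am-cut and PA⁻ ⊢ ∀xφ ↔ ¬σ. In particular, PA⁻ ⊬ ∀xφ.

Let ψ be a cut with PA⁻ ⊢ ∀xψ → ∀xφ, and let M ⊨ PA⁻. If σ fails in M, then φ holds everywhere in M. If σ holds, then ψ fails at some b ∈ M. Suppose that ψ(a) ∧ ¬φ(a) for some a. By assertion 2, an automorphism sends a to some a′>b. As ψ has no parameters, ψ(a′) holds. Downward closure gives ψ(b), a contradiction. So M ⊨ ∀x(ψ→φ) in both cases. ∎

**Proof of Theorem 5(b).** Let φ be inductive with PA⁻ ⊢ ∀xφ → τ. Let J(x) be the cut ∀y≤x φ(y). For i = 0,1, put

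$$\psi_i(x):=\neg\exists y,j\,\bigl(\neg J(y)\wedge J(j)\wedge x+j=y^2+iy\bigr).$$

Work in PA⁻. If ¬J(y) and J(j), then j<y ≤ y². So ψᵢ(0) holds. If y,j witness ¬ψᵢ(x+1), then y,j+1 witness ¬ψᵢ(x). Thus ψᵢ is inductive. Taking j = 0 shows that ∀xψᵢ implies ∀yJ(y), and hence τ.

If both ψ₀(x) and ψ₁(x) failed, there would be y and z with

$$y^2-y<x\le y^2,\qquad z^2<x\le z^2+z.$$

Then y ≥ z+1, so x > y²−y ≥ z²+z ≥ x, which is absurd. Hence PA⁻ ⊢ ∀x(ψ₀∨ψ₁). If φ provably contained both ψ₀ and ψ₁, then PA⁻ would prove ∀xφ, and therefore τ. ∎

The same ring shows that the restriction on guards in Theorem 1 is needed.

**Proposition 9.** If bounded formulas are allowed as guards, there is a sound rule R such that R ⇒ Ord but PA⁻ + R ⊬ Ord.

**Proof.** In D⁺, the bounded formula

$$\beta(f,g):=(\nu(f)\wedge g=f)\ \vee\ \exists s\le f\ \mathrm{Sub}(f,s;g,s^2)$$

defines α₂. This automorphism fixes only the standard elements, and f ≤ α₂(f) ≤ f³. Let π be the conjunction of the following statements:

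- ∀f ∃g≤f³ β(f,g) and ∀g ∃f≤g β(f,g);
- β is functional and preserves 0, 1, +, × and <;
- ∀f (β(f,f) → ∃d≤f (f = 2d ∨ f = 2d+1)).

Then D⁺ ⊨ π, and π can be written as ∀z̄ π₀(z̄) with π₀ bounded. Let

$$R:=\mathrm{Pol}_2\wedge\forall\bar z,y\,\bigl(\neg\pi_0(\bar z)\to X(y)\bigr).$$

This rule is sound, since Pol₂ is. As t is neither even nor odd, (D⁺, D⁺∖{t}) satisfies R ∧ ¬Ord. So PA⁻ + R ⊬ Ord.

Suppose φ is R-inductive but Ord[φ] fails in some M ⊨ PA⁻. Then M has a least element c with ¬φ(c). The last clause of R forces M ⊨ π, so β defines an automorphism of M. This automorphism fixes the definable element c. Hence c = 2d or c = 2d+1 for some d. Since φ(0) holds, c ≠ 0, and so d<c. Then φ(d) holds, and Pol₂[φ] gives φ(c), a contradiction. Thus R ⇒ Ord. ∎
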